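# Pointwise solutions of $(-\Delta)^s u=f$: the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo, Jarohs and Saldaña proved that the hypersingular integral of order $2s$ agrees with the other definitions of $(-\Delta)^s$ on functions of class $C^{2s+\beta}$. We show that, once the integral is known to exist at every point, two derivatives fewer suffice. For $s>1$, every pointwise solution in the little Hölder–Zygmund class of order $2s-2$ is a distributional solution, and this fails in the corresponding big class. On the $L^p$-Sobolev scale the threshold is $2s-2+1/p$.

## 1. Introduction

Let $m,N\in\mathbb N$, let $0<s<m$, and let $U\subset\mathbb R^N$ be open. Functions are real, measurable and defined at every point. Write $u\in\mathcal L^1_s$ if $\int|u|(1+|x|)^{-N-2s}dx<\infty$. For such $u$, the distribution $(-\Delta)^su$ is $\phi\mapsto\int u\,(-\Delta)^s\phi$. Put
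$$\delta_mu(x,y)=\sum_{j=-m}^m\omega_ju(x+jy),\qquad \omega_j=(-1)^j\binom{2m}{m-j},$$
$$L^\varepsilon u(x)=c\int_{|y|>\varepsilon}\frac{\delta_mu(x,y)}{|y|^{N+2s}}\,dy,\qquad L_{m,s}u(x)=\lim_{\varepsilon\to0}L^\varepsilon u(x).$$
The constant $c>0$ is fixed by $c\int(2-2\cos y_1)^m|y|^{-N-2s}dy=1$. When the integral converges absolutely, $L_{m,s}$ is the operator of [1].

### Known results

Abatangelo, Jarohs and Saldaña [1] prove the following.

* If $u\in C^{2s+\beta}(U)\cap\mathcal L^1_s$ with $\beta>0$, then $L_{m,s}u=(-\Delta)^su$ in $U$ (Lemma 1.5 with Theorem 1.9).
* Let $s=n+\sigma$ with $0<\sigma<1$. Suppose that $u\in C^{2s+\beta}(U)\cap W^{2n,1}_{loc}(\mathbb R^N)$ and $(-\Delta)^nu\in\mathcal L^1_\sigma$. Suppose also that $(-\Delta)^iu\in\mathcal L^1_{s-i-1/2}$ and $|\nabla(-\Delta)^iu|\in\mathcal L^1_{s-i-1}$ for $i<n$. Then $L_{m,s}u=L_{1,\sigma}(-\Delta)^nu$ in $U$ (Theorem 1.2).
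* Let $s\notin\mathbb N$, let $B_1$ be the unit ball, and let $\psi\in\mathcal L^1_s$ vanish near $\overline{B_1}$. Then the problem
$$L_{m,s}u=0\text{ at every point of }B_1,\qquad u=\psi\text{ outside }B_1\tag{1.1}$$
has exactly one solution in $C^{2s+\beta}(B_1)\cap C^s(\overline{B_1})\cap H^s(B_1)$ (Theorem 1.7).

The recent local identities in [7, §7], for $s<1$, also assume Hölder regularity above the order of the operator. Below that regularity, the results I know use either convergence in norm [9, §26] or the maximum principle for continuous functions when $m=1$ (see [8]).

For polyharmonic functions, Charro, Lebiedzik and Raihen [6] prove converse mean value theorems under *locally uniform* convergence. They show, by a $C^{1,1}$ example due to Cheng, that pointwise convergence is not enough for the bilaplacian.

### New results

Let $H^{\alpha,p}$ be the Bessel potential space, and let $P_j$, $j\ge0$, be Littlewood–Paley projections. Recall that $u\in B^\alpha_{p,\infty}$ means $\|P_ju\|_p=O(2^{-j\alpha})$. The little Hölder–Zygmund class $c_*^\alpha$ is defined by $\|P_ju\|_\infty=o(2^{-j\alpha})$. For $\alpha>0$ its elements are taken continuous. Locally it contains $C^{\alpha+\beta}$ and, for integer $\alpha$, all $\alpha$ times continuously differentiable functions.

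**Theorem A.** Let $0<s<m$, $1<p<\infty$, $f\in L^p_{loc}(U)$, and $u\in\mathcal L^1_s\cap H^{\alpha,p}_{loc}(U)$ with
$$\alpha>2s-2+1/p.$$
Suppose that $\limsup_{\varepsilon\to0}|L^\varepsilon u(x)|<\infty$ for every $x\in U$, and that $L_{m,s}u=f$ a.e. in $U$. Then $(-\Delta)^su=f$ in $\mathcal D'(U)$.

**Theorem B (endpoint and inequalities).** Let $1<s<m$, $f\in L^1_{loc}(U)$ and $u\in\mathcal L^1_s\cap c^{2s-2}_{*,loc}(U)$. Suppose that $\liminf_{\varepsilon\to0}L^\varepsilon u$ is $>-\infty$ everywhere in $U$ and $\ge f$ a.e. Then $(-\Delta)^su\ge f$ in $\mathcal D'(U)$.

In particular, if $L_{m,s}u$ is finite everywhere in $U$ and locally integrable, it equals $(-\Delta)^su$ there.

**Theorem C (sharpness).** For $1/2<s<m$ there is $u\in L^1(\mathbb R^N)$, vanishing outside $B_1$, such that:

* $L_{m,s}u=0$ at every point of $B_1$, but $(-\Delta)^su\neq0$ in $\mathcal D'(B_1)$;
* $u\in B^{2s-2+1/p}_{p,\infty}$ locally in $B_1$, for all $1\le p\le\infty$;
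* $u\in H^s(\mathbb R^N)$ if $s>3/2$, and $u\in C^s(\overline{B_1})$ if $s>2$.

Thus pointwise solutions in the energy class $H^s_{loc}$, with $f\in L^2_{loc}$, are distributional solutions if $s<3/2$, and need not be if $s>3/2$. For $s<1/2$, Theorem A needs no regularity of $u$ at all: take $p$ close to $1$ and use $L^1_{loc}\subset H^{\alpha,p}_{loc}$ for $\alpha<-N(1-1/p)$. I do not settle the borderline $\alpha=2s-2+1/p$ for finite $p$.

The next two corollaries sharpen Theorems 1.2 and 1.7 of [1].

**Corollary D.** Let $s=n+\sigma<m$ with $n\ge1$ and $0<\sigma<1$. Let $u\in\mathcal L^1_s$, suppose that the distribution $w=(-\Delta)^nu$ lies in $\mathcal L^1_\sigma$, and let $f\in C(U)$. Up to the choice of representatives, the following are equivalent:

1. $u\in c^{2s-2}_{*,loc}(U)$ and $L_{m,s}u=f$ at every point of $U$;
2. $(-\Delta)^su=f$ in $\mathcal D'(U)$;
3. $w\in L^\infty_{loc}(U)$ and $L_{1,\sigma}w=f$ at every point of $U$.

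**Corollary E.** Let $s\notin\mathbb N$. The solution of (1.1) is unique in $C^s(\overline{B_1})\cap H^s(B_1)$ if and only if $s<2$. For $s>2$, uniqueness is restored by requiring $u\in c_*^{2s-2}$ locally in $B_1$. It is not restored by requiring $u\in B^{2s-2}_{\infty,\infty}$ locally.

Section 7 also gives two by-products, on iterated means and on multiple trigonometric series.

**Methods.** For $m\ge2$ the off-centre coefficients $\omega_j$ have both signs, so no maximum principle applies directly. Both proofs use the Baire category scheme from the uniqueness theory of trigonometric series [3, 5, 10]. Theorem A then rests on positivity of a Fourier multiplier and on a truncation estimate in the spirit of Kato's inequality and of Bourdaud–Meyer [4]. Theorem B follows the Blaschke–Privalov argument. There, positivity of the kernel is replaced by a lemma modelled on Landau's theorem for Dirichlet integrals.

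## 2. Preliminaries

For a kernel $K$ write $K_t=t^{-N}K(\cdot/t)$. Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, $\varphi(0)>0$ and $\int\varphi=1$. Fix a radial $\chi\in C_c^\infty$ equal to $1$ near $0$, and define $J$ by $\hat J=(1-\chi)|\xi|^{-2s}$.

We use two standard kernel estimates, valid for $b>0$.

* **(K1)** If $e\in C_c^\infty$, the $l$-th derivatives of the inverse Fourier transform of $|\xi|^be(\xi)$ are $O((1+|x|)^{-N-b-l})$.
* **(K2)** The kernel of a smooth symbol of order $-b$ is smooth off $0$ and decreases rapidly with all its derivatives. Near $0$, its $l$-th derivatives are $O(|x|^{b'-N-l})$ for every $b'<\min(b,N)$.

**Localization.** Away from $\xi=0$, the symbol $|\xi|^{2s}$ is smooth and elliptic. So, for $u\in\mathcal L^1_s$, local Sobolev or Besov regularity of order $\alpha$ for $u$ is equivalent to that of order $\alpha-2s$ for $(-\Delta)^su$. Where $u$ is smooth, $L_{m,s}u=(-\Delta)^su$ by [1].

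Hence replacing $u$ by $\zeta u$, with $\zeta\in C_c^\infty(U)$, changes both operators by the same smooth function in the interior of $\{\zeta=1\}$. In Theorems A and B we may therefore assume that $u$ has compact support and has the stated regularity globally.

**Smooth truncations.** Let $\eta\in C^1[0,\infty)$ satisfy $|\eta(r)|\le Cr^{N+2s}$, $\eta'\in L^1$ and $\eta(\infty)=1$. Put
$$S_tu(x)=c\int\delta_mu(x,y)\,\eta(|y|/t)\,|y|^{-N-2s}dy.$$
If $\eta$ vanishes near $0$, or if $L^\varepsilon u(x)$ is bounded in $\varepsilon$, then
$$S_tu(x)=\int_0^\infty L^{tr}u(x)\,\eta'(r)\,dr.\tag{2.1}$$
To see this, apply Fubini's theorem on $r>r_0$ and note that $\eta(r_0)L^{tr_0}u(x)\to0$ as $r_0\to0$. The Fourier multiplier of $S_t$ is $|\xi|^{2s}k(t\xi)$, where
$$k(\xi)=c\int(2-2\cos y_1)^m\,\eta(|y|/|\xi|)\,|y|^{-N-2s}dy,\qquad k(0+)=1.\tag{2.2}$$

The next lemma is the easy direction. Its proof is the classical approximate identity argument of [9, §26].

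**Lemma 2.1.** If $u\in\mathcal L^1_s$ and $(-\Delta)^su=f\in C(U)$ in $\mathcal D'(U)$, then $u$ has a representative continuous in $U$. For this representative, $L_{m,s}u=f$ everywhere in $U$.

*Proof.* The multiplier of $L^\varepsilon$ is $|\xi|^{2s}k_0(\varepsilon\xi)$. Here $k_0=|\xi|^{-2s}\hat\mu$ for a finite measure $\mu$. Expanding the cosine in the integral over $|y|<1$ shows also that $k_0=1-|\xi|^{2m-2s}e(|\xi|^2)$ with $e$ entire. By (K1) and (K2), $k_0=\chi k_0+\hat J\hat\mu$ is the Fourier transform of an $L^1$ function of integral $1$.

For $\zeta\in C_c^\infty(U)$ let $u_1=J*(\zeta f)$. Then $u_1$ is continuous and $(-\Delta)^su_1=\zeta f-\check\chi*(\zeta f)\in C_0$. So $L^\varepsilon u_1\to(-\Delta)^su_1$ uniformly. By elliptic regularity, $u-u_1$ is smooth in the interior of $\{\zeta=1\}$. ∎

## 3. A uniqueness theorem for approximate identities

**Proposition 3.1.** Let $K$ be real and smooth, with $\hat K\ge0$ and $\int K=1$. Suppose that, for some $a\in(0,1)$ and all $l$,
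$$|D^lK(x)|\le C_l(1+|x|)^{-N-a-l}.\tag{3.1}$$
Let $1<p<\infty$ and $0<\gamma_0<2-1/p$. Let $F\in H^{-\gamma_0,p}$ be real with compact support, and let $f\in L^p_{loc}(U)$. Suppose that $\sup_{0<t\le1}|K_t*F(x)|<\infty$ for every $x\in U$, and that $K_t*F\to f$ a.e. in $U$ as $t\to0$. Then $F=f$ in $U$.

Put $q=p/(p-1)$ and fix $\gamma$ with $\gamma_0<\gamma<2-1/p=1+1/q$. For any distribution $F$ define
$$A_F(x,r)=\sum_{j\ge0}2^{-j\gamma}\Big(r^{-N}\!\int_{B(x,2r)}|\varphi_{2^{-j}r}*F|^p\Big)^{1/p},\qquad \mathcal N_F(x,r)=\sum_{i\ge0}2^{-ia}A_F(x,2^ir).$$
Fix $\Theta\in C_c^\infty(\mathbb R)$ with $\Theta(z)=z$ on $[-1,1]$, and put $T_\lambda g=\lambda\Theta(g/\lambda)$.

**Lemma 3.2.** There is $\theta\in(0,1)$ such that, for $g\in C_c^\infty(B_1)$ and $\lambda>0$,
$$|\langle F,g\rangle|\le CA_F(0,1)\|g\|_{C^2},\qquad |\langle F,T_\lambda g\rangle|\le CA_F(0,1)\,\lambda^\theta\|g\|_{C^2}^{1-\theta}.$$

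*Proof.* Let $g_0=\varphi*g$ and $g_j=(\varphi_{2^{-j}}-\varphi_{2^{1-j}})*g$ for $j\ge1$. These functions are supported in $B_2$. Telescoping gives
$$g=\varphi*g_0+\sum_{j\ge1}(\varphi_{2^{-j}}+\varphi_{2^{1-j}})*g_j .$$
Hence $|\langle F,g\rangle|\le CA_F(0,1)\sup_j2^{j\gamma}\|g_j\|_q$.

Put $|g|_*=\|\nabla g\|_\infty+\|D^2g\|_1$. We have $\|g_j\|_\infty\le C2^{-j}|g|_*$ and, since $\varphi$ is even, $\|g_j\|_1\le C4^{-j}|g|_*$. Thus
$$\|g_j\|_q\le C\min\big(\|g\|_\infty,\ 2^{-j(1+1/q)}|g|_*\big).$$
With $\theta=1-\gamma/(1+1/q)$ we obtain
$$|\langle F,g\rangle|\le CA_F(0,1)\|g\|_\infty^\theta|g|_*^{1-\theta}.$$

Since $\|T_\lambda g\|_\infty\le C\lambda$, it remains to show $|T_\lambda g|_*\le C|g|_*$. Only one term in the chain rule is not obviously bounded. If $H$ is a primitive of $|\Theta''|$, then $H$ is bounded, and that term is at most
$$\int\lambda^{-1}|\Theta''(g/\lambda)|\,|\nabla g|^2=-\int H(g/\lambda)\,\Delta g\le C\|D^2g\|_1.\qquad∎$$

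By scaling, the lemma holds for $g\in C_c^\infty(B_\rho)$ with $\rho^NA_F(0,\rho)$ and $\|g(\rho\,\cdot)\|_{C^2}$ on the right.

**Lemma 3.3.** Let $F$ be a real distribution of finite order on $\mathbb R^N$. Suppose that for each real $\phi\in C_c^\infty$ there are a constant $C$ and a function $\zeta\in C_c^\infty$, equal to $1$ near $\operatorname{supp}\phi$, such that
$$|\langle F,\phi^2K_t*(\zeta F)\rangle|\le Ct^a\qquad(0<t\le1).\tag{3.2}$$
Then $F=0$.

*Proof.* We have $F\in H^{-\beta}_{loc}$ for some $\beta>0$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By (3.1), $\langle\xi\rangle^{2M}\hat K$ is bounded and $a$-Hölder for every integer $M\geq0$. Therefore, for $t\le1$,
$$\begin{aligned}|\hat K(t\xi)-\hat K(t\xi')|&\le Ct^a|\xi-\xi'|^a\big(\langle t\xi\rangle^{-2\beta}+\langle t\xi'\rangle^{-2\beta}\big)\\&\le Ct^{a-2\beta}\langle\xi-\xi'\rangle^{a+\beta}\langle\xi\rangle^{-\beta}\langle\xi'\rangle^{-\beta}.\end{aligned}$$
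The pairing in (3.2) differs from $\langle F,\phi K_t*(\phi F)\rangle$ by at most
$$C\iint|\widehat{\phi F}(\xi)|\,|\hat K(t\xi)-\hat K(t\xi')|\,|\hat\phi(\xi-\xi')|\,|\widehat{\zeta F}(\xi')|\,d\xi\,d\xi'.$$
By Young's inequality this is $O(t^{a-2\beta})$. Hence $\int\hat K(t\xi)|\widehat{\phi F}|^2\le Ct^{a-2\beta}$. Since $\hat K\ge0$ and $\hat K(0)=1$, it follows that
$$\int_{|\xi|\le R}|\widehat{\phi F}|^2\le CR^{2\beta-a}\qquad\text{for large }R.$$
If $2\beta<a$, this gives $F=0$. Otherwise it gives $F\in H_{loc}^{-\beta+a/4}$, and we repeat the argument finitely many times. ∎

**Lemma 3.4.** For each $\kappa>0$ there is $R\ge1$ with the following property. Let $F$ be a real compactly supported distribution, let $E$ be relatively closed in $B_R$, let $f\in L^1(B_R)$, and let $\mu\ge0$. Suppose that $F=f$ in $B_R\setminus E$, and that $|K_t*F|\le\mu$ on $E$ for $0<t\le1$. Then
$$|\varphi*F(0)|\le\kappa\,\mathcal N_F(0,1)+R\big(\mu+\|f\|_{L^1(B_R)}\big).$$

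*Proof.* Otherwise there are such data $F_n,E_n,f_n,\mu_n$, with $R=n$, for which
$$|\varphi*F_n(0)|=1,\qquad \mathcal N_{F_n}(0,1)\le1/\kappa,\qquad \mu_n+\|f_n\|_{L^1(B_n)}\le1/n.$$
By Lemma 3.2, a subsequence of $(F_n)$ converges in $\mathcal D'(\mathbb R^N)$ to a distribution $F$ of order at most $2$. Clearly $F\ne0$. We verify (3.2), which contradicts Lemma 3.3.

Let $\phi\in C_c^\infty(B_\rho)$, where $\rho\geq1$ is a power of $2$, and take $\zeta=1$ on $B_{2\rho}$. Put $h_{n,t}=K_t*((1-\zeta)F_n)$. Split $1-\zeta$ into dyadic annuli. Lemma 3.2 and the bound $|D^lK_t(y)|\le Ct^a|y|^{-N-a-l}$ give
$$\|h_{n,t}\|_{C^2(B_\rho)}\le Ct^a\sum_{i\geq 0}2^{-ia}A_{F_n}(0,2^i)\le Ct^a.$$
Hence $|\langle F_n,\phi^2h_{n,t}\rangle|\le Ct^a$, with $C$ independent of $n$ and $t$.

Now fix $t$ and let $g_n=\phi^2K_t*F_n$. These functions are bounded in $C^2$, and $|g_n|\le C/n$ on $E_n$. So, for fixed $\lambda>0$ and large $n$, we have $g_n-T_\lambda g_n\in C_c^\infty(B_\rho\setminus E_n)$. Therefore
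$$|\langle F_n,g_n\rangle|\le|\langle F_n,T_\lambda g_n\rangle|+\int|f_n|\,|g_n-T_\lambda g_n|\le C_t(\lambda^\theta+1/n).$$
It follows that $\langle F_n,g_n\rangle\to0$. Finally, $K_t*(\zeta F_n)\to K_t*(\zeta F)$ in $C^\infty_{loc}$. Letting $n\to\infty$ in
$$\langle F_n,\phi^2K_t*(\zeta F_n)\rangle=\langle F_n,g_n\rangle-\langle F_n,\phi^2h_{n,t}\rangle$$
gives (3.2). ∎

*Proof of Proposition 3.1.* Let $E$ be the support of $F-f$ in $U$, and suppose $E\neq\emptyset$. The sets $\{x\in E:\sup_{t\le1}|K_t*F(x)|\le\mu\}$, $\mu\in\mathbb N$, are relatively closed and cover $E$. By Baire's theorem one of them contains $E\cap B\ne\emptyset$, for some open ball $B\Subset U$ of radius at most $1$.

Put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus B)$ and $b_n=\|d^\gamma\,\varphi_{2^{-n}}*F\|_p$ for $n\ge0$. We show that $(b_n)$ is bounded. The hypothesis on $F$ gives
$$\|\varphi_r*F\|_p\le C\max(1,r^{-\gamma_0}).\tag{3.3}$$

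Let $r=2^{-n}$. At points where $d(x)>Rr$, Lemma 3.4 applied to $F(x+r\,\cdot)$ gives
$$|\varphi_r*F(x)|\le\kappa\,\mathcal N_F(x,r)+R\Big(\mu+r^{-N}\!\int_{B(x,Rr)}|f|\Big).$$
By (3.3), the region $d\le Rr$ contributes at most $CR^\gamma$ to $b_n$. Since $f\in L^p(B)$, we get
$$b_n\le C_\kappa+\kappa\|d^\gamma\mathcal N_F(\cdot,2^{-n})\|_p.$$

Note that $d(x)\le d(y)+2\rho$ for $y\in B(x,2\rho)$. Minkowski's inequality, Fubini's theorem and (3.3) therefore give
$$\|d^\gamma A_F(\cdot,2^{-l})\|_p\le C+C\sum_{j\ge0}2^{-j\gamma}b_{l+j}\quad(l\ge0),\qquad \|A_F(\cdot,\rho)\|_p\le C\quad(\rho\ge1).$$
Thus, with $C$ independent of $\kappa$,
$$b_n\le C_\kappa+C\kappa\sum_{i=0}^n\sum_{j\ge0}2^{-ia-j\gamma}\,b_{n-i+j}.$$

For $L\in\mathbb N$ let $M_L=\sup_n2^{-\gamma_0(n-L)_+}b_n$. This is finite by (3.3). The last inequality gives
$$M_L\le C_\kappa+C\kappa M_L\sum_{i,j\ge0}2^{-ia-j(\gamma-\gamma_0)}.$$
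Choose $\kappa$ small, independently of $L$. Then $b_L\le M_L\le2C_\kappa$ for all $L$.

So $F\in L^p_{loc}(B)$, and hence $K_t*F\to F$ in $L^p_{loc}(B)$. It follows that $F=f$ in $B$, which contradicts $E\cap B\neq\emptyset$. ∎

## 4. Proof of Theorem A

We need a truncation for which the function $k$ in (2.2) is both positive and rapidly decreasing.

Let $\Gamma$ be the Gaussian with $\hat\Gamma=e^{-|\xi|^2}$, and let $\psi=\Delta\Gamma$. Differentiating the moments of the heat kernel in time gives $\int|y|^{2s}\psi=s\int|y|^{2s}\Gamma>0$. So there is $C_0>0$ such that
$$\eta(r)=C_0\int_0^r\rho^{N+2s-1}\psi(\rho)\,d\rho$$
satisfies $\eta(\infty)=1$. This $\eta$ meets the conditions of Section 2, and
$$\eta(|y|)|y|^{-N-2s}=C_0\int_1^\infty\psi_\tau(y)\,\tau^{-2s-1}d\tau.$$
This function is bounded and continuous, and its integral is $0$. Hence the term $\omega_0u(x)$ drops out of $S_tu(x)$, and $S_tu$ is continuous. Taking Fourier transforms gives
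$$k(\xi)=cC_0\int_{|\xi|^2}^\infty z^{-s}h(z)\,dz,\qquad h(z)=-\sum_{j=1}^m\omega_j\,j^2e^{-j^2z}.$$

The difference $\delta_m$ annihilates polynomials of degree less than $2m$, so $\sum_{j=1}^m\omega_jj^{2l}=0$ for $1\le l<m$. Thus $h$ vanishes to order at least $m-1$ at $0$. A nontrivial combination of $m$ real exponentials has at most $m-1$ real zeros, counted with multiplicity. Since $\omega_1<0$, we conclude that $h>0$ on $(0,\infty)$.

Therefore $k>0$. Moreover $k=1-|\xi|^{2m-2s}e(|\xi|^2)$ with $e$ entire, and $k$ decreases rapidly at infinity with all its derivatives. By (K1), $K=\check k$ satisfies the hypotheses of Proposition 3.1.

After localization, $F=(-\Delta)^su$ lies in $H^{-\gamma_0,p}$ for some $0<\gamma_0<2-1/p$. The continuous functions $S_tu$ and $K_t*F$ coincide. By (2.1), $K_t*F(x)$ is bounded in $t$ for each $x\in U$, and it tends to $f$ a.e.

Outside a large ball, $F$ is a bounded function. Cutting it off there changes $K_t*F$ locally by $O(t^a)$. Proposition 3.1 now gives $F=f$ in $U$. ∎

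## 5. Proof of Theorem B

**Proposition 5.1.** Let $s>1$. Let $k>0$ be radial, smooth off $0$, and a symbol of order $-2s$ on $|\xi|\ge1$. Suppose that $k=1-|\xi|^ae(|\xi|^2)$ near $0$, with $a>0$ and $e$ analytic. Let $S_t$ be the operator with multiplier $|\xi|^{2s}k(t\xi)$.

Let $u\in c_*^{2s-2}$ have compact support, and let $f\in L^1_{loc}(U)$. If $\ell=\liminf_{t\to0}S_tu$ is $>-\infty$ everywhere in $U$ and $\ge f$ a.e., then $(-\Delta)^su\ge f$ in $U$.

*Deduction of Theorem B.* Take $\eta$ smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. By (2.1), $\ell\ge\liminf_{\varepsilon\to0}L^\varepsilon u$. By (2.2), $k>0$, and $k$ has the required form near $0$ with $a=2m-2s$.

Finally, $k(\xi)=c|\xi|^{-2s}\sum_j\omega_j\hat Q(j\xi)$, where $Q(y)=\eta(|y|)|y|^{-N-2s}$. By (K2), the terms with $j\neq0$ decrease rapidly with all their derivatives. So $k$ is a symbol of order $-2s$ at infinity, and Proposition 5.1 applies. ∎

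### An auxiliary kernel

Let $v=(-\Delta)^{s-1}u$, so that $v\in c_*^0$. Define a radial kernel $\Lambda$ by
$$\hat\Lambda(\xi)=b\int_{|\xi|}^\infty k(r)\,r\,dr,$$
where $b>0$ is chosen so that $\hat\Lambda(0)=1$. Near $0$ we have $\hat\Lambda=1-\frac b2|\xi|^2+|\xi|^{2+a}e_1(|\xi|^2)$ with $e_1$ analytic. At infinity, $\hat\Lambda$ is a symbol of order $2-2s<0$. By (K1) and (K2) there is $\nu>0$ such that
$$|\Lambda(y)|+|y||\nabla\Lambda(y)|\le C\min\big(|y|^{2\nu-N},\ |y|^{-N-2-a}\big).\tag{5.1}$$

Put $V_t=\Lambda_t*v$. The Littlewood–Paley series of $V_t$ and $S_tu$ converge uniformly in $x$, and locally uniformly in $t>0$. So both functions are continuous, and comparing multipliers gives
$$V_\tau-V_t=b\int_\tau^t r\,S_ru\,dr\qquad(0<\tau<t).\tag{5.2}$$

We also have
$$\sup_{|x-y|\le t}|V_t(x)-\varphi_t*v(y)|\to0\qquad(t\to0).\tag{5.3}$$
Indeed, for $|z|\le t$ the kernel $\Lambda_t-\varphi_t(\cdot+z)$ has integral $0$ and first absolute moment $O(t)$. Together with the symbol estimates, this shows that its $j$-th Littlewood–Paley piece has $L^1$ norm at most $C\min(2^jt,(2^jt)^{2-2s})$. Since $\|P_jv\|_\infty\to0$, (5.3) follows.

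The kernel $\Lambda$ may change sign. The following lemma replaces positivity.

**Lemma 5.2.** Let $G\ge0$ have compact support, and suppose that $\int_{B_r}G\le Cr^N$ for all $r>0$. Then
$$\limsup_{t\to0}\,t^{-2}\int\Lambda_tG\ge0.$$

*Proof.* Let $I(\beta)=\int\Lambda(y)|y|^\beta dy$. We have $I(0)=1$ and $I(2)=-\Delta\hat\Lambda(0)=bN$. For $0<\beta<2$ there is $C_\beta>0$ with
$$I(\beta)=C_\beta\int\big(1-\hat\Lambda(\xi)\big)|\xi|^{-N-\beta}d\xi,$$
and this is positive because $k>0$. By continuity, after decreasing $\nu$, the function $I$ has a positive minimum on $[-\nu,2]$.

Given $\delta>0$, choose a smooth function $\vartheta$ on $\mathbb R$ such that $\vartheta(x)=-2x$ for $x\ge0$, $\vartheta'=\nu$ near $-\infty$, $-2\le\vartheta'\le\nu$, and $|\vartheta''|\le\delta$. Put $W(t)=e^{\vartheta(\log t)}$. A change of variables gives
$$\int_0^\infty\Lambda_t(y)W(t)\frac{dt}t=\frac{W(|y|)}{|\mathbb S^{N-1}|\,|y|^N}\int\Lambda(z)\frac{W(|y|/|z|)}{W(|y|)}\,dz.\tag{5.4}$$
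The quotient in the last integral is at most $\max(|z|^2,|z|^{-\nu})$. It equals $|z|^\beta e^{O(\delta\log^2|z|)}$, where $\beta=-\vartheta'(\log|y|)\in[-\nu,2]$. By (5.1) and dominated convergence, that integral is $I(\beta)+o(1)$ as $\delta\to0$, uniformly in $y$.

Fix $\delta$ so that (5.4) is positive for all $y\neq0$. By scaling, for every $\tau>0$,
$$0\le\int_0^\infty\Big(\int\Lambda_tG\Big)\,\tau^{-2}W(t/\tau)\,\frac{dt}t.\tag{5.5}$$
Fubini's theorem applies here. Indeed, the left side of (5.4) with $|\Lambda|$ in place of $\Lambda$ is at most $CW(|y|)|y|^{-N}$, and $W(t)=O(t^\nu)$ near $0$.

Suppose that $\int\Lambda_tG\le-\kappa t^2$ for all $t<t_0$, with $\kappa>0$. For $t\ge\tau$ we have $\tau^{-2}W(t/\tau)=t^{-2}$. So for $\tau<t_0$, (5.5) gives $0\le-\kappa\log(t_0/\tau)+C$, with $C$ independent of $\tau$. This is false for small $\tau$. ∎

### Proof of Proposition 5.1

**Step 1: reduction.** We may assume that $U$ is bounded and $f\in L^1(U)$. Apply the Vitali–Carathéodory theorem to $\min(f,\ell)$ and subtract a small constant. This gives upper semicontinuous functions $g:U\to[-\infty,\infty)$ that are bounded above, satisfy $g<\ell$ everywhere, and are arbitrarily close to $f$ in $L^1$. It suffices to prove $-\Delta v\ge g$ for each such $g$.

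Let $\Pi$ solve $-\Delta\Pi=g$ in $U$. Choose the representative for which $\Pi+C|x|^2$ is subharmonic for large $C$. Put $w=v-\Pi$, and let $E$ be the complement in $U$ of the largest open set on which $-\Delta w\ge0$.

Suppose $E\ne\emptyset$. By Baire's theorem there are $x_1\in E$, a ball $B(x_1,3r_1)\Subset U$ and $\mu>0$ such that $S_tu\ge-\mu$ on $E\cap B(x_1,3r_1)$ for all $t\le1$. Let $B=B(x_1,r_1)$.

**Step 2: $w$ is lower semicontinuous in $B$.** We claim that there is a function $\varrho(t)$, tending to $0$ as $t\to0$, such that for small $t$
$$\varphi_t*w(y)\le\varphi_\tau*w(y)+\varrho(t)\qquad(y\in B,\ 0<\tau<t).\tag{5.6}$$
Let $x\in E$ be a point nearest to $y$, and put $d=|x-y|<r_1$.

* If $t\le d$, then (5.6) holds with no error, because $w$ is superharmonic in $B(y,d)$.
* If $d\le\tau$, then (5.2) gives $V_t(x)\le V_\tau(x)+b\mu t^2/2$. By (5.3), $\varphi_t*v(y)\le\varphi_\tau*v(y)+o(1)$, uniformly as $t\to0$. Also $\varphi_\tau*\Pi\le\varphi_t*\Pi+Ct^2$.
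* If $\tau<d<t$, combine the first two cases.

This proves (5.6). Consequently the limit
$$w^*=\lim_{t\to0}\varphi_t*w=\sup_t\big(\varphi_t*w-\varrho(t)\big)$$
exists everywhere in $B$. It is lower semicontinuous, with values in $(-\infty,\infty]$.

The functions $\varphi_t*w$ are uniformly bounded below, so Fatou's lemma gives $w^*\in L^1_{loc}(B)$. They are at most $w^*+\varrho(t)$, so dominated convergence gives $w=w^*$ in $\mathcal D'(B)$. In particular $v\in L^1_{loc}(B)$.

**Step 3: contradiction at a minimum.** Since $x_1\in E$, the function $w^*$ is not superharmonic in $B$. So it violates comparison with a harmonic function $H$ on some smaller ball, and $w^*-H$ has a finite local minimum at some point $x_0$.

Since $\ell(x_0)>-\infty$, (5.2) shows that $v_0=\lim_{t\to0}V_t(x_0)$ exists in $(-\infty,\infty]$. By (5.3), $w^*(x_0)=v_0-\Pi(x_0)$. Hence $v_0$ and $\Pi(x_0)$ are both finite.

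Choose real numbers with $g(x_0)<\lambda<\lambda'<\ell(x_0)$. Near $x_0$, the function $\Pi+\lambda|x-x_0|^2/(2N)$ is subharmonic. Together with the minimum property, this shows that the spherical means $M(r)$ of $v$ about $x_0$ satisfy
$$M(r)\ge v_0-\frac{\lambda r^2}{2N}\qquad\text{for a.e. small }r.$$

Take a radial cutoff $\zeta\ge0$ with small support, equal to $1$ near $0$, and put
$$G(y)=\zeta(y)\Big(M(|y|)-v_0+\frac{\lambda|y|^2}{2N}\Big)\ge0.$$
By (5.3), $\int\varphi_tG\to0$. So $G$ satisfies the hypotheses of Lemma 5.2.

We may compute $V_t(x_0)$ annulus by annulus. Indeed, by (5.1), the smooth dyadic piece of $\Lambda$ at $|y|\sim2^{-j}$ has $B^0_{1,1}$ norm $O(j2^{-2\nu j})$, and $v$ acts continuously on $B^0_{1,1}$. Moreover $\|(1-\zeta)\Lambda_t\|_{W^{1,1}}=O(t^{2+a})$. Using $I(0)=1$ and $I(2)=bN$, we obtain
$$\int\Lambda_tG=V_t(x_0)-v_0+\tfrac12b\lambda t^2+O(t^{2+a}).$$
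By (5.2), $V_t(x_0)-v_0\le-\frac12b\lambda't^2$ for small $t$. Hence
$$\limsup_{t\to0}\,t^{-2}\int\Lambda_tG\le-\tfrac12b(\lambda'-\lambda)<0,$$
which contradicts Lemma 5.2. So $E=\emptyset$. ∎

## 6. Proof of Theorem C

As in Cheng's example (see [6]), we use a singularity that is odd across a hyperplane. Write $x=(x_1,x')$. Let $\Sigma=\delta_0'(x_1)\otimes\phi(x')$, where $0\neq\phi\in C_c^\infty(\{|x'|<1/4\})$. For $N=1$ take $\Sigma=\delta_0'$. Then $\|P_j\Sigma\|_p\le C2^{j(2-1/p)}$ for $1\le p\le\infty$.

Take a radial $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $u_1=\zeta\,(J*\Sigma)$. Then $u_1\in B^{2s-2+1/p}_{p,\infty}$ for all $p$. In particular:

* $u_1\in L^1$, because $s>1/2$;
* $u_1\in H^s$ if $s>3/2$;
* $u_1\in C^s$ if $s>2$.

The function $u_1$ is odd in $x_1$ and smooth off $\operatorname{supp}\Sigma$. Since $(1-\zeta)(J*\Sigma)$ is a Schwartz function, $(-\Delta)^su_1=\Sigma+h$, where $h\in C^\infty(\mathbb R^N)$ is odd in $x_1$.

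Let $u_2\in H^s(\mathbb R^N)$ be the unique weak solution of $(-\Delta)^su_2=h$ in $B_1$ that vanishes outside $B_1$. It is odd in $x_1$ and smooth in $B_1$. By [2], the weak solution with right side smooth on $\overline{B_1}$ belongs to $C^s(\overline{B_1})$.

Set $u=u_1-u_2$, with the value $0$ on $\{x_1=0\}$. Then $u$ has the stated regularity, and $(-\Delta)^su=\Sigma\neq0$ in $B_1$.

Near a point of $B_1$ with $x_1\ne0$, the function $u$ is smooth and $\Sigma$ vanishes. So $L_{m,s}u=0$ there. If $x_1=0$, then $\delta_mu(x,y)$ is odd in $y_1$, so $L^\varepsilon u(x)=0$ for every $\varepsilon$. ∎

**Remark.** Requiring absolute convergence does not improve the thresholds in Theorems A and B. For $N=1$ the example has $\delta_mu(0,\cdot)\equiv0$, so the integral converges absolutely at every point of $(-1,1)$. Regarded as a function of $x_1$ on $\mathbb R^N$, it gives an absolutely convergent counterexample in the slab $|x_1|<1$.

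## 7. Consequences

*Proof of Corollary D.* Statements 1 and 2 are equivalent by Theorem B, Lemma 2.1 and elliptic regularity.

Let $\phi\in C_c^\infty$ and $\Phi=(-\Delta)^\sigma\phi$. Then $|D^l\Phi|\le C_l(1+|x|)^{-N-2\sigma-l}$. By the definition of $w$,
$$\int w\,\chi(\cdot/R)\,\Phi=\int u\,(-\Delta)^n\big(\chi(\cdot/R)\,\Phi\big).$$
The factor multiplying $u$ is $O((1+|x|)^{-N-2s})$, uniformly in $R\ge1$. Letting $R\to\infty$ gives $(-\Delta)^\sigma w=(-\Delta)^su$ as distributions.

So 2 implies 3 by Lemma 2.1 applied to $w$. Conversely, 3 implies 2 by Theorem A applied to $w$, with $\alpha=0$ and $1/p<2-2\sigma$. ∎

*Proof of Corollary E.* If $s<2$, then $C^s(\overline{B_1})\subset H^{\alpha,p}_{loc}(B_1)$ for some large $p$ and some $\alpha>2s-2+1/p$. So Theorem A applies. If $s>2$ and $u\in c^{2s-2}_{*,loc}(B_1)$, Theorem B applies.

In both cases a solution of (1.1) is a distributional solution, hence smooth in $B_1$. It is then unique by [1, Theorem 1.7]. For non-uniqueness when $s>2$, add the function of Theorem C to the solution. ∎

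The first by-product shows that the local uniformity assumed in [6] can be dropped for slightly smoother functions than Cheng's example. Let $\mathcal A_r$ denote averaging over balls of radius $r$.

**Corollary F.** Let $n\ge2$, and let $u$ be $2n-2$ times continuously differentiable in $U$. If $(I-\mathcal A_r)^nu(x)=o(r^{2n})$ as $r\to0$ for each $x\in U$, then $\Delta^nu=0$ in $U$.

*Proof.* After a cutoff, assume that $u$ has compact support. The multiplier of $\mathcal A_r$ is $j(r|\xi|)$, where $j$ is even and entire, $j<1$ on $(0,\infty)$, and $1-j(\rho)\sim\rho^2/(2N+4)$ at $0$. With $\eta$ as in Section 5, put
$$k(\xi)=(2N+4)^n\int_1^2\frac{(1-j(r|\xi|))^n}{(r|\xi|)^{2n}}\,\eta'(r)\,dr.$$
By the asymptotics of Bessel functions, $(1-j(\rho))^n=\sum_{|l|\le n}e^{il\rho}\sigma_l(\rho)$ for $\rho\ge1$, with symbols $\sigma_l$ of order $0$. Integration by parts in $r$ shows that the terms with $l\ne0$ contribute rapidly decreasing functions to $k$, together with all derivatives.

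So $k$ satisfies the hypotheses of Proposition 5.1 with $s=n$ and $a=2$, and $S_tu\to0$ at every point. Apply that proposition to $\pm u$. ∎

**Corollary G.** Let $(a_n)_{n\in\mathbb Z^N}$ satisfy $\sum_{|n|\le R}|a_n|^2=O(R^\beta)$ for some $\beta<3$. Suppose that the Abel means $\sum a_ne^{in\cdot x-t|n|}$ stay bounded as $t\to0$ at each $x$, and converge a.e. to $f\in L^2(\mathbb T^N)$. Then the $a_n$ are the Fourier coefficients of $f$.

*Proof.* The series defines a periodic distribution $F\in H^{-\gamma_0}_{loc}$ with $0<\gamma_0<3/2$. Its Abel means are $K_t*F$, where $K$ is the Poisson kernel of the half-space. Cutting $F$ off outside a large ball changes them locally by $O(t)$. Apply Proposition 3.1 with $p=2$ to the real and imaginary parts. ∎

Ash and Wang [3], extending Bourgain [5], require the growth $o(R^2)$, under weaker assumptions on $f$. The series $\sum_{n\ge1}n\sin nx_1$ shows that Corollary G fails for $\beta=3$.
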